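\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zin}{Z_{\mathrm{in}}}
\newcommand{\Zbd}{Z_{\mathrm{bd}}}
\newcommand{\Zout}{Z_{\mathrm{out}}}
\newcommand{\CSS}[1]{\textsc{Connected Secluded $#1$-Subgraph}}
\newcommand{\Del}[1]{\textsc{$#1$-Deletion}}
\newcommand{\ADel}[1]{\textsc{Annotated $#1$-Deletion}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}#1\\[2pt]
\emph{Input:} #2\\ \emph{Task:} #3\end{minipage}}\end{center}}

\title{From Vertex Deletion to Connected Secluded Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

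\begin{document}
\maketitle

\begin{abstract}
A subgraph is $t$-secluded if it has at most $t$ neighbors in the rest of the graph. \CSS{\Pi} asks for a heaviest connected $t$-secluded induced subgraph with a property $\Pi$. Algorithms parameterized by $t$ are known when $\Pi$ has finitely many forbidden induced subgraphs, and for a few individual properties such as being a tree. We treat all hereditary properties at once. Given any algorithm for the corresponding vertex deletion problem that allows undeletable vertices, we find a $(1-\eps)$-approximate solution by a randomized algorithm that calls it $2^{\Oh(t^3)}\eps^{-\Oh(t)}n^{\Oh(1)}$ times with parameter at most $t$. This gives parameterized approximation schemes for bipartite, chordal and interval subgraphs, among others. An exact theorem of this generality would imply $\mathrm{FPT}=\mathrm{W}[1]$, and the dependence on $\eps$ is optimal under randomized ETH. For every CMSO property of bounded treewidth, hereditary or not, we give an exact deterministic algorithm with running time $2^{\Oh(t)}n^{\Oh(1)}$. The proofs rest on two tools. One extends important separators to every hereditary class. The other samples a Steiner tree that avoids an unknown set of $t$ vertices with a probability independent of the size of the graph.
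\end{abstract}

\section{Introduction}\label{sec:intro}

Deleting a few vertices so that the rest of a graph has a prescribed property is one of the basic tasks of parameterized algorithmics. It is NP-hard for every nontrivial hereditary property~\cite{LY}, but it is often fixed-parameter tractable (FPT) in the number of deleted vertices. This is the case for bipartite~\cite{RSV}, chordal~\cite{Marx10}, interval~\cite{CM} and distance-hereditary graphs~\cite{EGK}, and for graphs of bounded treewidth~\cite{KLP}.

Sometimes only one part of the graph is of interest, and what matters is how exposed that part is~\cite{CJPP}. A vertex set $C$ is \emph{$t$-secluded} if $|N(C)|\le t$. Van Bevern et al.~\cite{BFM} showed that finding a large $t$-secluded induced subgraph is W[1]-hard already for independent sets. Golovach, Heggernes, Lima and Montealegre~\cite{GHLM} discovered that it helps to require connectivity. We state their problem in its optimization form.

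\defproblem{\CSS{\Pi}}{A graph $G$, weights $\omega\colon V(G)\to\mathbb{Z}_{>0}$ and an integer $t\ge0$.}{Maximize $\omega(C)$ over all connected $t$-secluded sets $C$ for which $G[C]$ satisfies $\Pi$.}

They proved that the problem is FPT in $t$ when $\Pi$ has finitely many forbidden induced subgraphs, and when $\Pi$ is acyclicity. The dependence on $t$ was triple-exponential in the first case and double-exponential in the second. They expected other properties to be tractable too, and asked for which ones such running times can be avoided. Donkers, Jansen and de Kroon~\cite{DJK} improved the bound for trees to $2^{\Oh(t\log t)}n^{\Oh(1)}$. Jansen, de Kroon and W{\l}odarczyk~\cite{JKW1} obtained $2^{\Oh(t)}n^{\Oh(1)}$ for finitely many forbidden induced subgraphs by listing all maximal solutions. They observed that listing cannot work in general, since there can be $\Omega(n^t/t^t)$ maximal secluded trees. Recently, Bla\v{z}ej et al.~\cite{BJO} bounded the number of maximal secluded sets for hereditary properties definable in counting monadic second-order logic (CMSO). Their sets must have a neighborhood that is a minimal separator between given terminals, which need not hold in our problem.

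These results leave open the general question of whether secluded subgraphs can be found whenever vertex deletion is tractable. To state our answer, note that solutions are connected, so $\Pi$ may be replaced by the class of graphs all of whose components satisfy $\Pi$. For hereditary properties it thus suffices to consider hereditary classes $\cH$ that are \emph{additive}, that is, closed under disjoint union.

\defproblem{\ADel{\cH}}{A graph $G$, a set $F\subseteq V(G)$ of undeletable vertices and an integer $k$.}{Find a set $S\subseteq V(G)\setminus F$ with $|S|\le k$ and $G-S\in\cH$, or report that there is none.}

The case $F=\emptyset$ is \Del{\cH}. Our main result is proved in Section~\ref{sec:her}.

\begin{theorem}\label{thm:main}
Let $\cH$ be a hereditary additive class for which \ADel{\cH} can be solved in time $f(k,n)$. For every $\eps\in(0,1)$, a randomized algorithm finds, with probability at least $2/3$, a solution of \CSS{\cH} of at least $1-\eps$ times the optimum weight in time $2^{\Oh(t^3)}\cdot\eps^{-\Oh(t)}\cdot n^{\Oh(1)}\cdot f(t,n)$, provided that a solution exists.
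\end{theorem}

The class need not be definable in any logic, and the hidden constants are absolute. Only the weight is approximated: any returned set is connected, is $t$-secluded and induces a graph in $\cH$. Taking $\eps=1/(w+1)$ decides exactly whether weight $w$ can be reached, so that problem is randomized FPT in $t+w$. For this combined parameter, Golovach et al.\ had noted tractability for minor-closed classes that exclude a planar graph.

If $\cH$ is closed under adding true twins, or under adding false twins, then an undeletable vertex can be simulated by $k+1$ twins, and an algorithm for \Del{\cH} is enough. Hence Theorem~\ref{thm:main} gives FPT approximation schemes for bipartite, chordal, interval and distance-hereditary subgraphs. In Section~\ref{sec:lower} we show that the theorem cannot be made exact and that its dependence on $\eps$ is optimal.

\begin{theorem}\label{thm:lower}
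There is a hereditary additive class $\cT$ such that \ADel{\cT} can be solved in time $9^k\cdot n^{\Oh(1)}$, while \CSS{\cT} is $\mathrm{W}[1]$-hard parameterized by $t$, even for unit weights. Under the randomized Exponential Time Hypothesis (ETH), it has no $(1-\eps)$-approximation algorithm with running time $g(t)\cdot\eps^{-o(t)}\cdot n^{\Oh(1)}$ for a computable function $g$.
\end{theorem}

We also show there that for a natural family of classes, an approximation scheme exists \emph{only if} \Del{\cH} is FPT. In Section~\ref{sec:tw} we obtain exact single-exponential algorithms for a wide range of properties, which need not be hereditary. Under ETH the dependence on $t$ cannot be improved to $2^{o(t)}$.

\begin{theorem}\label{thm:tw}
Let $\Pi$ be a CMSO-definable property whose connected graphs have bounded treewidth. Then \CSS{\Pi} can be solved deterministically in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
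\end{theorem}

Theorem~\ref{thm:main} has two main ingredients. The first, also used for Theorem~\ref{thm:tw}, covers all connected $t$-secluded $\cH$-subgraphs through a given vertex by $16^t$ regions, each of which is $2t$ deletions away from being an isolated graph of $\cH$ (Theorem~\ref{thm:cover}). Its closest predecessor is an algorithm of Jansen, de Kroon and W{\l}odarczyk~\cite{JKW2}, which uses a deletion algorithm as a black box to find one such region for a given connected set. The second ingredient samples a connected subgraph that joins given terminals and avoids an unknown set of $t$ vertices (Theorem~\ref{thm:conn}). This lets us impose connectivity on a deletion algorithm that knows nothing about it. The proof combines chains of separators, as in treewidth reduction~\cite{MOR} and flow augmentation~\cite{KKPW}, with sampling from the cycle space~\cite{PT}. We close with some open questions in Section~\ref{sec:concl}.

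\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $n$ is the number of vertices of the input graph. For $U\subseteq V(G)$, the set $N(U)$ consists of the vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. A subscript names the graph when needed. A nonempty set $U$ is \emph{connected} if $G[U]$ is. We constantly use the following fact: a connected set that meets $U$ and avoids $N(U)$ is contained in $U$.

A class is \emph{hereditary} if it is closed under taking induced subgraphs, and we let it contain the empty graph. A set $D$ with $G-D\in\cH$ is a \emph{deletion set}. Running times $f(k,n)$ are nondecreasing in both arguments, and arithmetic on weights has unit cost. CMSO formulas may quantify over sets of vertices and sets of edges. We refer to~\cite{book} for treewidth and parameterized complexity.

For $A,B\subseteq V(G)$, call $R\supseteq A$ an \emph{$(A,B)$-side} if every component of $G[R]$ meets $A$ and $N[R]\cap B=\emptyset$. We use the enumeration of important separators in the following form.

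\begin{lemma}[\cite{Marx06,CLL}]\label{lem:imp}
Given $G$, $A$, $B$ and $p\ge0$, one can list in time $4^p\cdot n^{\Oh(1)}$ at most $4^p$ $(A,B)$-sides, each with at most $p$ neighbors, with the following property. For every $(A,B)$-side $R$ with $|N(R)|\le p$, some listed $R^*$ satisfies $R\subseteq R^*$ and $|N(R^*)|\le|N(R)|$.
\end{lemma}

We mostly need a variant in which a set may contain some terminals, at a price.

\begin{lemma}\label{lem:cost}
Given $G$, a set $D\subseteq V(G)$, a vertex $r$ and $p\ge0$, one can list in time $4^p\cdot n^{\Oh(1)}$ at most $4^p$ sets $U$ with $|N(U)|+|U\cap D|\le p$, such that every connected set $C\ni r$ with $|N(C)|+|C\cap D|\le p$ is contained in one of them.
\end{lemma}

\begin{proof}
Add a vertex $z$ and join it to each $v\in D$ by a path of length two through a new vertex. An $(\{r\},\{z\})$-side of the new graph is just a connected set $U\subseteq V(G)$ containing $r$, and it has $|N_G(U)|+|U\cap D|$ neighbors there. Apply Lemma~\ref{lem:imp}.
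\end{proof}

\section{\CSS{\Pi} for hereditary properties}\label{sec:her}

Throughout this section, $\cH$ is a hereditary additive class. A \emph{solution} is a connected $t$-secluded set $C$ with $G[C]\in\cH$. In Sections~\ref{sec:cover} and~\ref{sec:extend} we show how to extend a given connected set to a solution. In Sections~\ref{sec:conn} and~\ref{sec:scheme}, which do not depend on $\cH$, we sample a connected set all of whose extensions are nearly optimal.

\subsection{Covering the solutions}\label{sec:cover}

A minimum deletion set $D$ has at most $t$ vertices in any solution $C$, since $D\cap C$ could otherwise be exchanged for $N(C)$. We cannot compute such a set, as it may be large. However, a local optimum has the same property.

\begin{lemma}\label{lem:local}
If \Del{\cH} can be solved in time $f(k,n)$, then in time $2^{\Oh(t)}\cdot n^{\Oh(1)}\cdot f(t,n)$ one can compute a deletion set $D$ such that $|D\cap C|\le|N(C)|$ for every solution $C$.
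\end{lemma}

\begin{proof}
Start with $D=V(G)$, and fix an order on $V(G)$. In each round we try every $s\le t$, every vertex $r$, every prefix $D'$ of $D$, every set $U$ listed by Lemma~\ref{lem:cost} for $D'$, $r$ and $p=2s+1$, and every $(s+1)$-element set $Q\subseteq U\cap D'$. These are $2^{\Oh(t)}n^2$ choices. For each of them we look for a deletion set $Q'$ of $G-(D\setminus Q)$ with $|Q'|\le s$. If we find one, we replace $D$ by the smaller deletion set $(D\setminus Q)\cup Q'$ and start a new round. Otherwise we return $D$. There are at most $n+1$ rounds.

Suppose that the returned set has $|D\cap C|>s$ for a solution $C$ with $s=|N(C)|$. Let $D'$ be a prefix of $D$ for which $Q=D'\cap C$ has exactly $s+1$ elements, and let $r\in C$. Since $|N(C)|+|C\cap D'|=2s+1$, some listed $U$ contains $C$, so $Q$ was tried in the last round. Every component of $G-(D\setminus Q)-N(C)$ is either contained in $C$, or disjoint from $C$ and hence from $D$. In both cases it belongs to $\cH$. Thus $G-(D\setminus Q)$ has a deletion set of size at most $s$, and the round would not have been the last.
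\end{proof}

\begin{theorem}\label{thm:cover}
If \Del{\cH} can be solved in time $f(k,n)$, then for any vertex $r$ one can list in time $2^{\Oh(t)}\cdot n^{\Oh(1)}\cdot f(t,n)$ at most $16^t$ pairs $(U,Z)$ with
\[
N(U)\subseteq Z\subseteq N[U],\qquad |Z|\le 2t,\qquad G[U\setminus Z]\in\cH,
\]
such that every solution containing $r$ is a subset of $U$ for one of the pairs.
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{lem:local}. Every solution $C$ has $|N(C)|+|C\cap D|\le2t$. Apply Lemma~\ref{lem:cost} with $p=2t$, and put $Z=N(U)\cup(U\cap D)$ for each listed $U$.
\end{proof}

\subsection{Extending a connected set}\label{sec:extend}

\begin{lemma}\label{lem:extend}
Suppose that \ADel{\cH} can be solved in time $f(k,n)$. Given a connected set $P$, one can find a solution containing $P$, or conclude that there is none, in time $2^{\Oh(t)}\cdot n^{\Oh(1)}\cdot f(t,n)$.
\end{lemma}

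\begin{proof}
Apply Theorem~\ref{thm:cover} to a vertex of $P$. We try every listed pair $(U,Z)$ with $P\subseteq U$, and every partition $(\Zin,\Zbd,\Zout)$ of $Z$ with $P\cap Z\subseteq\Zin\subseteq U$ and $|\Zbd|\le t$. Let $G_1=G[N[U]]-\Zbd$. Apply Lemma~\ref{lem:imp} in $G_1$ with $A=\Zout$, $B=P\cup\Zin$ and $p=t-|\Zbd|$. For each listed $R^*$, let $G_2=G_1-N_{G_1}[R^*]$, and look for a deletion set $S_2$ of $G_2$ that avoids $P$ and has size at most $p-|N_{G_1}(R^*)|$. If there is one, return the vertex set $C'$ of the component of $G_2-S_2$ containing $P$.

Such a set $C'$ is connected and $G[C']\in\cH$. It avoids $\Zbd\cup\Zout\supseteq N(U)$, so $C'\subseteq U$ and $N_G(C')\subseteq N[U]$. Hence $N_G(C')\subseteq\Zbd\cup N_{G_1}(R^*)\cup S_2$, and $C'$ is a solution.

Conversely, let $C\supseteq P$ be a solution and $S=N_G(C)$. Take a pair with $C\subseteq U$ and the partition $(Z\cap C,\ Z\cap S,\ Z\setminus N[C])$. Let $R$ be the union of the components of $G_1-S$ that meet $\Zout$. Then $R$ is disjoint from $C$ and $N_{G_1}(R)\subseteq S\setminus\Zbd$, so $R$ is an $(A,B)$-side with at most $p$ neighbors. Take a listed $R^*\supseteq R$ with $|N_{G_1}(R^*)|\le|N_{G_1}(R)|$. The graph $G_2$ avoids both $\Zbd$ and $N_{G_1}(R)$. Therefore $S_2=S\cap V(G_2)$ has size at most $p-|N_{G_1}(R^*)|$, and it avoids $P$. A component of $G_2-S_2$ is either contained in $C$, or disjoint from $C$ and then contained in $U\setminus Z$. So $S_2$ is a deletion set of $G_2$, and the algorithm returns a solution.
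\end{proof}

\subsection{Connecting terminals around an unknown set}\label{sec:conn}

\begin{theorem}\label{thm:conn}
Given a graph $G$, an integer $t\ge1$ and a set $Y$ of $q+1$ vertices in one component of $G$, one can sample in time $2^t\cdot n^{\Oh(1)}$ a connected set $P\supseteq Y$ with the following property. For every set $S$ of at most $t$ vertices such that $Y$ lies in one component of $G-S$,
\[
\Pr[P\cap S=\emptyset]\ \ge\ 2^{-\Oh(t^2(t+q))}.
\]
\end{theorem}

For two terminals and a set $S$ of \emph{edges} this is easy. A uniformly random edge set whose odd-degree vertices are the two terminals avoids $S$ with probability at least $2^{-t}$. For vertices this fails, because such an edge set almost surely touches any given vertex of high degree. We therefore use parity only at small separators.

A \emph{demand} is a function $d$ from vertices to $\mathbb{Z}_2^q$. We write $\one_v$ for the indicator function of a vertex $v$. A graph $H$ \emph{balances} $d$ if it contains every vertex at which $d$ is nonzero, and $d$ sums to zero on each component of $H$. Given graphs $H_0,\dots,H_m$, a \emph{splitting} of $d$ is a tuple $(d_0,\dots,d_m)$ of demands with sum $d$ such that $H_i$ balances $d_i$ for all $i$. We need three facts.
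\begin{itemize}
\item[(B1)] If $H$ balances $d$, then so does every supergraph of $H$. Hence, if $d$ has a splitting, then $H_0\cup\dots\cup H_m$ balances $d$.
\item[(B2)] If $H_0\cup\dots\cup H_m$ balances $d$, then $d$ has a splitting. Indeed, removing the leaves of a spanning forest one at a time expresses $d$ as a sum of demands $\gamma(\one_u+\one_v)$ with $uv$ an edge. Assign each term to a graph that contains its edge.
\item[(B3)] The splittings of $d$, if there are any, form an affine space over $\mathbb{Z}_2$. A uniformly random one can be sampled by Gaussian elimination, and it agrees with a fixed splitting in $\ell$ prescribed bits with probability at least $2^{-\ell}$.
\end{itemize}

The graphs $H_i$ are provided by the next lemma.

\begin{lemma}\label{lem:chain}
Let $x\neq y$ lie in the same component of a graph $H$. In polynomial time one can partition $V(H)$ into sets $K_0,I_0,K_1,\dots,K_m,I_m,K_{m+1}$, with $K_0=\{x\}$, $K_{m+1}=\{y\}$ and each $I_i$ possibly empty, so that the \emph{pieces} $H_i=H[K_i\cup I_i\cup K_{i+1}]$ satisfy the following.
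\begin{itemize}
\item[(i)] $H=H_0\cup\dots\cup H_m$, and $1\le|K_i|\le2t$ for all $i$.
\item[(ii)] For $1\le i\le m$, each vertex of $K_i$ is joined to $x$ by a path in $H_0\cup\dots\cup H_{i-1}$, and to $y$ by a path in $H_i\cup\dots\cup H_m$.
\item[(iii)] Each $H_i$ contains a family $\mathcal{Q}_i$ of paths from $K_i$ to $K_{i+1}$, consisting either of a single edge or of $2t$ paths whose interiors are pairwise disjoint subsets of $I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The partition with $m=0$ satisfies (i) and (ii). Suppose that (iii) fails for some $i$. By Menger's theorem, we can find an inclusion-minimal set $K\subseteq I_i$ with $|K|<2t$ that separates $K_i$ from $K_{i+1}$ in $H_i$. It is nonempty, because every $x$--$y$ path crosses $H_i$. Let $I'$ consist of the vertices of $I_i\setminus K$ reachable from $K_i$ in $H_i-K$, and let $I''=I_i\setminus(K\cup I')$. Replace $I_i$ by $I',K,I''$.

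No edge joins $K_i\cup I'$ to $I''\cup K_{i+1}$, so $H_i$ is the union of the two new pieces and (i) still holds. By minimality, each $v\in K$ lies on a path of $H_i$ from $K_i$ to $K_{i+1}$ that meets $K$ only in $v$. The part up to $v$ lies in the first new piece and the rest in the second, so (ii) still holds. Each step enlarges $\bigcup_iK_i$, so there are at most $n$ steps.
\end{proof}

We now define a procedure $\Route(H,d,s)$, where $H$ balances $d$ and $0\le s\le t$. It returns a set $P\subseteq V(H)$ such that $H[P]$ balances $d$. If $d=0$, it returns $\emptyset$. Otherwise, if $s=0$, it returns $V(H)$. In the remaining case there are distinct vertices $x,y$ in one component of $H$ with $d(x)\ne0$ and $d(y)\neq0$. The procedure applies Lemma~\ref{lem:chain} to them and performs one of the following two steps, each with probability $1/2$. All random choices are uniform and independent.

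\begin{description}
\item[Link.] Choose a splitting $(\delta_0,\dots,\delta_m)$ of the $\mathbb{Z}_2$-valued demand $\one_x+\one_y$, and a path $Q_i\in\mathcal{Q}_i$ for each $i$. Let $P_i=V(Q_i)$ if $\delta_i$ is the indicator function of the two ends of $Q_i$, and let $P_i=V(H_i)$ otherwise. Return
\[
P_0\cup\dots\cup P_m\ \cup\ \Route\bigl(H,\ d+d(x)(\one_x+\one_y),\ s\bigr).
\]
\item[Split.] Choose a splitting $(d_0,\dots,d_m)$ of $d$, and a set $Z_i\subseteq K_i\cup K_{i+1}$ for each $i$. If $H_i-Z_i$ does not balance $d_i$, reset $Z_i$ to $\emptyset$. Return $\bigcup_i\Route(H_i-Z_i,\ d_i,\ s-1)$.
\end{description}

The splittings exist by (B2). In a Link step each $H[P_i]$ balances $\delta_i$, so $P_0\cup\dots\cup P_m$ contains an $x$--$y$ path. By (B1), the output therefore balances $d$ in both steps, whatever the random choices are. A Link step decreases the number of vertices with nonzero demand. A Split step decreases $s$ and at most doubles the total number of vertices. Hence, for $q\le n$, the running time is $2^t\cdot n^{\Oh(1)}$.

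\begin{lemma}\label{lem:route}
Put $\alpha=4t+2$ and $\beta=2+8t(q+1+\alpha)$. Let $d$ be nonzero at $b$ vertices, and let $S\subseteq V(H)$ be a set with $1\le|S|\le s$ such that $H-S$ balances $d$. Then the output of $\Route(H,d,s)$ avoids $S$ with probability at least $2^{-\alpha b-\beta(2|S|-1)}$.
\end{lemma}

\begin{proof}
We use induction on $s$, and for fixed $s$ on $b$. The case $b=0$ is trivial. Otherwise consider the partition computed by the procedure.

\smallskip\noindent\emph{Case 1: $S\subseteq I_j$ for some $j$.}
With probability $1/2$ the procedure performs a Link step. By (iii), the path $Q_j$ avoids $S$ with probability at least $1/2$. Fix such a path, with ends $u\in K_j$ and $v\in K_{j+1}$. By (ii), either $x=u$ or $x$ is joined to $u$ in the pieces before $H_j$. Similarly, either $v=y$ or $v$ is joined to $y$ in the pieces after $H_j$. By (B2), some splitting of $\one_x+\one_y$ thus has $\one_u+\one_v$ as its $j$th member.

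In every splitting the $j$th member vanishes on $I_j$, and $|K_j\cup K_{j+1}|\le4t$. By (B3), we get $\delta_j=\one_u+\one_v$ with probability at least $2^{-4t}$. In this event $P_0\cup\dots\cup P_m$ avoids $S$, since the other pieces are disjoint from $I_j$. In particular, $x$ and $y$ are connected in $H-S$, so $H-S$ balances the new demand. All of this has probability at least $2^{-\alpha}$. The new demand is nonzero at fewer than $b$ vertices, so the claim follows by induction.

\smallskip\noindent\emph{Case 2: $S$ is contained in no $I_j$.}
Let $S_i=S\cap I_i$ and $J=\{i: S_i\ne\emptyset\}$, and put $\ell=|J|+2\,|S\cap\bigcup_iK_i|$. Then $\ell\ge2$, at most $\ell$ pieces meet $S$, and $|S_i|<|S|$ for all $i$. Applying (B2) to the graphs $H_i-S$ gives demands $d_0^*,\dots,d_m^*$ with sum $d$ such that $H_i-S$ balances $d_i^*$. By (B1) they form a splitting for the pieces $H_i$.

With probability $1/2$ the procedure performs a Split step. In every splitting the $i$th member equals $d$ on $I_i$. By (B3), with probability at least $2^{-4tq\ell}$ we have $d_i=d_i^*$ for all pieces that meet $S$. Independently, with probability at least $2^{-4t\ell}$ we choose $Z_i=S\cap(K_i\cup K_{i+1})$ for all these pieces. Then none of these sets $Z_i$ is reset, and only the calls with $i\in J$ can return a vertex of $S$.

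These calls are independent, and the induction hypothesis applies to them with the sets $S_i$. If $d$ is nonzero at $b_i$ vertices of $I_i$, then $d_i$ is nonzero at no more than $b_i+4t$ vertices. Also $\sum_{i\in J}(2|S_i|-1)=2|S|-\ell$. So the success probability is at least $2^{-L}$, where
\begin{align*}
L&=1+4t(q+1)\ell+\sum_{i\in J}\bigl(\alpha(b_i+4t)+\beta(2|S_i|-1)\bigr)\\
&\le 1+4t(q+1+\alpha)\ell+\alpha b+\beta(2|S|-\ell).
\end{align*}
Since $1+4t(q+1+\alpha)\ell\le\beta\ell/2\le\beta(\ell-1)$, we get $L\le\alpha b+\beta(2|S|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
If $q=0$, return $Y$. Otherwise give $q$ vertices of $Y$ the unit vectors of $\mathbb{Z}_2^q$ as demands, give the last vertex their sum, and give all other vertices demand zero. No nonempty proper subset of $Y$ has total demand zero. Hence a graph balances this demand $d$ exactly when it contains $Y$ in one component. Run $\Route(G,d,t)$, and return the component containing $Y$ of the subgraph induced by the output. The bound is trivial for $S=\emptyset$, and otherwise it follows from Lemma~\ref{lem:route} with $b=q+1$.
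\end{proof}

\subsection{The approximation scheme}\label{sec:scheme}

It remains to choose terminals that account for almost all the weight of an unknown solution. We cut a spanning tree into light parts. Related devices are the detection sets of Kleinberg~\cite{Kle} and the Steiner decompositions of Feige and Mahdian~\cite{FM}.

\begin{lemma}\label{lem:skeleton}
Given $G$, $\omega$, $t\ge1$ and $\eps\in(0,1)$, one can sample in time $2^{\Oh(t)}\cdot(n/\eps)^{\Oh(1)}$ a connected set $P$ with the following property. For every connected $t$-secluded set $C$, with probability at least $2^{-\Oh(t^3)}\eps^{3t+1}n^{-2}$ both of the following hold:
\begin{itemize}
\item[(a)] $P\subseteq C$;
\item[(b)] $\omega(C\setminus C')\le\eps\,\omega(C)$ for every $t$-secluded set $C'\supseteq P$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $C$ and let $S=N(C)$. All neighborhoods are taken in $G$. We describe the procedure together with the outcomes that we need. If other outcomes make a step impossible, it returns a single vertex.

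Choose a random vertex $r$, and set $W=2^i\omega(r)$ for a random integer $i$ between $0$ and $\log_2n$. With probability at least $n^{-2}$, the vertex $r$ is a heaviest vertex of $C$ and $W\le\omega(C)<2W$. Assume this, and put
\[
\theta=\eps W/(2t),\qquad b=\lceil14t/\eps\rceil .
\]
We work in at most $t+1$ rounds and maintain a set $S'$, initially empty. With the right outcomes we always have $S'\subseteq S$. A round proceeds as follows.

\smallskip\noindent\emph{Marking a tree.}
Let $T$ be a spanning tree of the component of $G-S'$ containing $r$, rooted at $r$. Then $C\subseteq V(T)$. As long as possible, take a lowest vertex whose remaining subtree has weight at least $\theta$, mark it, and remove that subtree, which we call its \emph{chunk}. Let $D_0$ be the set of marked vertices, and let $D$ be the closure of $D_0\cup\{r\}$ under lowest common ancestors in $T$. Every component of $T-D$ has weight less than $\theta$.

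The \emph{parent} of $v\in D\setminus\{r\}$ is its nearest proper ancestor in $D$, and $v$ is a \emph{child} of that vertex. The \emph{segment} of $v$ is the path of $T$ from $v$ up to, but excluding, its parent. Segments are pairwise disjoint because $D$ is closed under lowest common ancestors. Call a segment \emph{broken} if it meets $S$. At most $t$ segments are broken.

Let $Y=D\cap C$. The chunk of a vertex of $Y\cap D_0$ either meets $S$ or lies in $C$. Chunks are disjoint, so $|Y\cap D_0|\le t+2W/\theta\le5t/\eps$. A child of a vertex of $Y$ belongs to $Y$ or has a broken segment, so the vertices of $Y$ have at most $|Y|+t$ children in total. Every vertex of $D\setminus(D_0\cup\{r\})$ has at least two children. Hence $2(|Y|-|Y\cap D_0|-1)\le|Y|+t$, which gives $|Y|\le13t/\eps$. We conclude that $|D\cap N[C]|\le b$ and that the vertices of $Y$ have at most $b$ children in total.

\smallskip\noindent\emph{Picking a few vertices.}
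Form $D'\subseteq D$ by including each vertex independently with probability $1/b$. Apply Lemma~\ref{lem:cost} to $G$, $D'$, $r$ and $p=2t+1$, and choose a random listed set $U$. Let $Q$ be a random subset of $N[U]\cap D'$, a set with at most $2t+1$ elements.

Fix any $Q^*\subseteq D\cap N[C]$ with $|Q^*|\le t+1$. With probability at least $b^{-|Q^*|}(1-1/b)^b\ge b^{-|Q^*|}/4$ we have $D'\cap N[C]=Q^*$. Then some listed $U$ contains $C$, and for this set $Q^*\subseteq N[U]\cap D'$. Therefore
\begin{equation}\label{eq:pick}
\Pr[Q=Q^*]\ \ge\ b^{-|Q^*|}\cdot2^{-6t-5}.
\end{equation}

Now a fair coin decides whether to add $Q$ to $S'$ and start a new round, or to finish. If $S\cap D\neq\emptyset$, the right outcome is that $Q$ consists of one vertex of $S\cap D$ and a new round starts. By~\eqref{eq:pick} this has probability at least $b^{-1}2^{-6t-6}$. It happens at most $t$ times, since $D$ is disjoint from $S'$.

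\smallskip\noindent\emph{Finishing.}
If $S\cap D=\emptyset$, the right outcome is that we finish with
\[
Q=\{r\}\cup\{v\in Y\setminus\{r\}:\text{the segment of $v$ is broken}\}.
\]
This has probability at least $b^{-t-1}2^{-6t-6}$. The parent of a vertex of $Y\setminus Q$ lies in $N[C]\cap D=Y$. So every vertex of $Y$ can be reached from $Q$ by descending along unbroken segments, and such a descent never leaves $C$.

The procedure \emph{blocks} each segment independently with probability $1/b$. It lets $P_0$ consist of $Q$ and all segments reached from $Q$ by descending along segments that are not blocked. With probability at least $b^{-t}/4$, among the segments of the children of vertices of $Y$, exactly the broken ones are blocked. Then $Y\subseteq P_0\subseteq C$.

Next the procedure applies Theorem~\ref{thm:conn} to $G$, $t$ and the terminals $Q$, and obtains a connected set $P_1\supseteq Q$. It returns the connected set $P=P_0\cup P_1$. As $Q\subseteq C$ and $|Q|\le t+1$, the set $P_1$ avoids $S$ with probability at least $2^{-\Oh(t^3)}$. In that case $P_1\subseteq C$, and (a) holds. The product of all these probabilities is at least $n^{-2}b^{-3t-1}2^{-\Oh(t^3)}$, as required.

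It remains to check (b) under these outcomes. Let $C'\supseteq P$ be $t$-secluded, and let $v\in C\setminus C'$. Since $D\cap C=Y\subseteq C'$, the vertex $v$ lies in a component $R$ of $T-D$. Let $u\in D$ be the vertex directly above $R$ in $T$, so that $V(R)\cup\{u\}$ is connected. If $u\in C$, then $u\in C'$ while $v\notin C'$, so $R$ meets $N(C')$. If $u\notin C$, then $u\notin N[C]$ while $v\in C$, so $R$ meets $S$. Hence $C\setminus C'$ is covered by at most $2t$ components of $T-D$, and its weight is at most $2t\theta=\eps W\le\eps\,\omega(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=0$ we test each component of $G$ with the deletion algorithm. For $t\ge1$, sample $2^{\Oh(t^3)}\eps^{-3t-1}n^2$ sets $P$ by Lemma~\ref{lem:skeleton}, apply Lemma~\ref{lem:extend} to each of them, and return the heaviest solution found. Let $C$ be an optimal solution. With probability at least $2/3$, some sample satisfies (a) and (b) for $C$. By (a), Lemma~\ref{lem:extend} finds a solution $C'$ containing that sample. By (b), $\omega(C')\ge(1-\eps)\,\omega(C)$.
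\end{proof}

\section{Secluded subgraphs of bounded treewidth}\label{sec:tw}

In this section we prove Theorem~\ref{thm:tw}. Fix a CMSO sentence $\varphi$ stating that a graph is connected and satisfies $\Pi$, and let $\eta$ bound the treewidth of its models. Hidden constants may depend on $\varphi$ and $\eta$. After applying Theorem~\ref{thm:cover}, we adapt the linear protrusion decompositions of Kim et al.~\cite{KLP}. It is convenient to work with an annotated problem.

\defproblem{\textsc{Annotated Secluded $\Pi$-Subgraph}}{A vertex-weighted graph $G$, sets $X,O\subseteq V(G)$ with $X\ne\emptyset$, and an integer $t\ge0$.}{Find a heaviest \emph{solution}, that is, a $t$-secluded set $C$ with $X\subseteq C\subseteq V(G)\setminus O$ and $G[C]\models\varphi$.}

To \emph{branch on} $Z\subseteq V(G)$ means the following. For each partition $(\Zin,\Zbd,\Zout)$ of $Z$ with $X\cap Z\subseteq\Zin$ and $|\Zbd|\le t$, create an instance by adding $\Zin$ to $X$, adding $N(\Zout)$ to $O$, deleting $\Zbd\cup\Zout$, and decreasing $t$ by $|\Zbd|$. A solution of a new instance has no neighbor in $\Zout$, so it is a solution of the old one. Conversely, a solution $C$ of the old instance is a solution for the partition $(Z\cap C,\ Z\cap N(C),\ Z\setminus N[C])$. Thus branching preserves the set of solutions. We discard instances with $X\cap O\neq\emptyset$.

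The next lemma is a standard sparsity argument.

\begin{lemma}\label{lem:sparse}
Suppose that $(G,X,O,t)$ has a solution. Let $Q_1,\dots,Q_m$ be disjoint connected subsets of $V(G)\setminus X$, each with a neighbor in $X$. Then at most $\eta|X|+t$ of them have more than $\eta+1$ neighbors in $X$, and there are at most $(\eta+2^\eta)|X|+t$ distinct sets $N(Q_i)\cap X$.
\end{lemma}

\begin{proof}
Let $C$ be a solution. At most $t$ of the sets $Q_i$ meet $N(C)$, and the others lie in $C$. Start with the edgeless graph $J$ on $X$ and go through these other sets. If $N(Q_i)\cap X$ contains two vertices that are nonadjacent in $J$, add an edge between them and call $Q_i$ used.

The final graph $J$ is a minor of $G[C]$, so it is $\eta$-degenerate. It thus has at most $\eta|X|$ edges and at most $2^\eta|X|$ nonempty cliques, none with more than $\eta+1$ vertices. At most $\eta|X|$ sets are used, and for every unused $Q_i\subseteq C$ the set $N(Q_i)\cap X$ is a clique of $J$.
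\end{proof}

\begin{lemma}\label{lem:annot}
An instance $(G,X,O,t)$ in which $G-X$ has treewidth at most $\eta$ can be solved in time $2^{\Oh(|X|+t)}\cdot n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Put $k=|X|+t$, and compute a rooted tree decomposition of $G-X$ of width at most $\eta$~\cite{Bod}. Call a connected subset of $V(G)\setminus X$ \emph{rich} if it has more than $\eta+1$ neighbors in $X$. As long as possible, take a lowest node $z$ such that the vertices in the bags of $z$ and its descendants that are not yet discarded contain a rich set. Mark $z$, record such a set, and discard all vertices of those bags. The recorded sets are disjoint. By Lemma~\ref{lem:sparse}, either there is no solution or at most $\eta|X|+t$ nodes get marked.

Every rich set $Q$ meets a marked bag. To see this, note that some vertex of $Q$ is eventually discarded, and consider the first node $z$ at which this happens. If $Q$ avoided the bag of $z$, it would lie in the bags of the subtree of a single child of $z$, contrary to the choice of $z$.

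Close the set of marked nodes under lowest common ancestors, and let $Z$ be the union of their bags. Then $|Z|=\Oh(k)$. After removing these nodes, each component of the decomposition tree is adjacent to at most two of them. Hence each component of $G-X-Z$ has at most $2(\eta+1)$ neighbors in $Z$, and it has at most $\eta+1$ neighbors in $X$. Branch on $Z$. We obtain $2^{\Oh(k)}$ instances $(G',X',O',t')$ with $|X'|=\Oh(k)$, in which every component of $G'-X'$ has treewidth at most $\eta$ and at most $3(\eta+1)$ neighbors.

Consider one such instance. Delete the components of $G'-X'$ that have no neighbor, as they are disjoint from every solution. Group the others by their neighborhoods $B_1,\dots,B_m\subseteq X'$, and let $V_i$ be the set of vertices in the $i$th group. By Lemma~\ref{lem:sparse}, either there is no solution or $m=\Oh(k)$. Let $G_i$ be $G'[V_i\cup B_i]$ without the edges inside $B_i$. It has treewidth at most $4\eta+3$. For any sets $C_i\subseteq V_i$, the number of neighbors of $X'\cup\bigcup_iC_i$ in $G'$ is $\sum_i|N_{G_i}(C_i\cup B_i)|$.

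Graphs with an ordered boundary of at most $3(\eta+1)$ vertices fall into finitely many CMSO-definable \emph{types}, such that replacing a subgraph attached along its boundary by one of the same type preserves the truth of $\varphi$~\cite{Cou}. For each $i$, each type $\tau$ and each $j\le t'$, compute a heaviest set $C_i\subseteq V_i\setminus O'$, if one exists, such that
\begin{itemize}
\item $G_i[C_i\cup B_i]$ with boundary $B_i$ has type $\tau$, and
\item $|N_{G_i}(C_i\cup B_i)|=j$.
\end{itemize}
This takes polynomial time by the optimization version of Courcelle's theorem, whose dynamic programming may also keep the counter $j$~\cite{ALS,CMos}.

Now try all choices of a pair $(\tau_i,j_i)$ for each $i$ with $\sum_ij_i\le t'$. There are $2^{\Oh(m)}\binom{t'+m}{m}=2^{\Oh(k)}$ of them. For each choice, form the union $C$ of $X'$ and the corresponding sets $C_i$. Test whether $G'[C]$ has treewidth at most $\eta$ and, if so, whether it satisfies $\varphi$~\cite{Bod,Cou}. Every set that passes is a solution, and we return the heaviest.

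To see that it is optimal, take an optimal solution. Replace its parts in $V_1,\dots,V_m$, one at a time, by the computed sets with the same type and the same number of neighbors. This preserves $\varphi$ and the size of the neighborhood, and it does not decrease the weight. The result is one of the tested sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $\cH$ be the class of graphs of treewidth at most $\eta$. It is hereditary and additive, and \Del{\cH} can be solved deterministically in time $2^{\Oh(k)}n^{\Oh(1)}$~\cite{KLP}. For each vertex $r$ and each pair $(U,Z)$ from Theorem~\ref{thm:cover}, form the instance $(G[N[U]],\{r\},N(U),t)$. The solutions of these instances are exactly the feasible sets of the original problem. Branch on $Z$ in each of them. This produces at most $144^t n$ instances in which $|X|\le2t+1$ and removing $X$ leaves an induced subgraph of $G[U\setminus Z]$. Solve them by Lemma~\ref{lem:annot}.
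\end{proof}

The dependence on $t$ is optimal already for trees, by the argument used in~\cite{JKW1} for triangle-free graphs. Add a universal vertex of weight $n+1$ to a graph with unit weights. There is a $t$-secluded induced tree of weight at least $n+1$ exactly when the original graph has a vertex cover of size at most $t$. Under ETH this cannot be decided in time $2^{o(t)}n^{\Oh(1)}$~\cite{book}.

\section{Lower bounds}\label{sec:lower}

We first show that exact optimization can be hard although deletion is easy. The reason is that connectivity can forbid two vertices from being deleted together, much as in conflict-free feedback vertex set~\cite{AJK}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Lambda(G)$ be the graph whose vertices are the triangles of $G$, two of them being adjacent if they share a vertex. Let $\cT$ be the class of graphs $G$ for which $\Lambda(G)$ is a disjoint union of paths. This class is hereditary and additive.

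We solve \ADel{\cT} as follows. If a triangle meets three others, then one of the at most nine vertices of these four triangles must be deleted, and we branch on the deletable ones. Otherwise every component of $\Lambda(G)$ is a path or a cycle, and distinct components use disjoint sets of vertices of $G$. For each cycle it is necessary and sufficient to delete one vertex of one of its triangles. This takes time $9^k\cdot n^{\Oh(1)}$.

For hardness we reduce from \textsc{Multicolored Independent Set}. Here we are given a graph $H$ with vertex classes $V_1,\dots,V_k$ and seek an independent set with one vertex from each class. The problem is W[1]-hard, and under (randomized) ETH it has no (randomized) algorithm with running time $g(k)|V(H)|^{o(k)}$~\cite{book}. We may assume that each class is independent and has at least four vertices. Build a graph $G$ from the vertex set $V(H)$, without the edges of $H$, as follows.
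\begin{itemize}
\item Add a cycle through each $V_i$. For every edge of the cycle, add a \emph{tip} adjacent to both its ends, and attach a pendant vertex to the tip.
\item For every edge $uv$ of $H$, add a vertex $x_{uv}$ adjacent to $u$ and $v$.
\item Add a vertex $r$, and join it to each vertex of $V(H)$ by a path of length two through a new vertex.
\end{itemize}
Use unit weights, $t=k$ and $n=|V(G)|$. The only triangles of $G$ are those through the tips. The triangles at each $V_i$ form a cycle of $\Lambda(G)$.

If $S$ is a multicolored independent set of $H$, then $G-S$ is connected and belongs to $\cT$. So there is a solution of weight $n-k$. Conversely, let $C$ be a solution of weight at least $n-k$. Its complement $S$ must meet a triangle at each $V_i$, so it consists of exactly one such vertex for each $i$. As $G-S$ is connected, $S$ contains no tip, and it does not contain both neighbors of any $x_{uv}$. Hence $S$ is a multicolored independent set.

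This proves W[1]-hardness. The optimum is an integer smaller than $n$, so a $(1-1/n)$-approximate solution is optimal. An algorithm with running time $g(t)\eps^{-o(t)}n^{\Oh(1)}$ would therefore solve \textsc{Multicolored Independent Set} in time $g(k)|V(H)|^{o(k)}$.
\end{proof}

For many classes, the hypothesis of Theorem~\ref{thm:main} is also necessary.

\begin{corollary}\label{cor:iff}
Let $\cH$ be a hereditary additive class that is closed under adding true twins and universal vertices. Then \CSS{\cH} has a randomized FPT approximation scheme parameterized by $t$ if and only if \Del{\cH} has a randomized FPT algorithm.
\end{corollary}

\begin{proof}
Given a deletion algorithm, we reduce its error probability by repetition, simulate undeletable vertices by twins, and apply Theorem~\ref{thm:main}.

Conversely, given an instance $(G,k)$ of \Del{\cH}, use unit weights, add a universal vertex $u$ of weight $2n+1$, and put $t=k$. The neighborhood of a solution containing $u$ is its complement. So such a solution exists exactly when $G$ has a deletion set of size at most $k$. If one exists, then every solution of at least half the optimum weight contains $u$.
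\end{proof}

The corollary applies to chordal and interval graphs, where the scheme exists. It also applies to perfect graphs, for which deletion is W[2]-hard~\cite{HHJ}, so no such scheme is expected there.

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:conn} is not tied to secluded subgraphs. Take any vertex deletion problem that is FPT in the presence of undeletable vertices, and require in addition that some given terminals stay connected. Making the sampled set $P$ undeletable gives a randomized algorithm that is FPT in the solution size plus the number of terminals.

The theorem has no analogue for digraphs. Take directed paths $a_1\dots a_n$ and $b_1\dots b_n$ together with all arcs $a_ib_i$. After deleting $a_{i+1}$ and $b_{i-1}$, the only path from $a_1$ to $b_n$ uses the arc $a_ib_i$. So already for $t=2$, no distribution on paths has success probability better than $1/(n-2)$.

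We leave two questions open. First, can the factor $2^{\Oh(t^3)}$ in Theorem~\ref{thm:main} be lowered to $2^{\Oh(t)}$, preferably by a deterministic algorithm? Second, Theorem~\ref{thm:lower} shows that an exact algorithm must use more about the class than the tractability of deletion. Is the exact problem FPT in $t$ for chordal graphs, or for interval graphs?

\end{document}
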